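\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\m{{\mathfrak m}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title[Heights associated with subschemes along orbits]
{A short proof of Matsuzawa's theorem on heights associated with subschemes along orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

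\begin{abstract}
Let $f$ be a surjective self-morphism of a smooth projective variety over a number field, and let $Y$ be a closed subscheme of codimension $c\geq 2$.
Matsuzawa deduced from Vojta's conjecture that
\[
\lim_{n\to\infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))}=0
\]
along a generic orbit, where $H$ is ample, provided that the ramification invariant $e(Y)$ is less than the arithmetic degree $\alpha_f(x)$.
We give a short proof which needs neither singularities of pairs nor canonical heights nor the precise growth of $h_H$ along the orbit.
Changing one lemma relaxes the hypothesis to $e(Y)<\alpha_f(x)^c$, and this bound is sharp.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Heights associated with subschemes of codimension at least two are geometric versions of the logarithm of a greatest common divisor.
Let $X$ be a smooth projective geometrically irreducible variety over a number field $K$, with an ample divisor $H$ and a surjective morphism $f\colon X\longrightarrow X$.
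The following problem is due to Matsuzawa \cite{ma-local,ma}.

\begin{que}\label{q:main}
For which points $x\in X(K)$ and which closed subschemes $Y\subset X$ is $h_Y(f^n(x))=o(h_H(f^n(x)))$ as $n\to\infty$?
\end{que}

An example shows both what is being asked and how Vojta's conjecture enters. Take
\[
f\colon \P^2_{\Q}\longrightarrow\P^2_{\Q},\qquad (s:t:u)\mapsto(s^2+u^2:t^2+2u^2:u^2),
\]
with $Y=\{(0:0:1)\}$ and $x=(1:1:1)$. Then $f^n(x)=(a_n:b_n:1)$, where
\[
(a_n,b_n)=(1,1),\ (2,3),\ (5,11),\ (26,123),\ (677,15131),\ \dots
\]
Here $h_Y(f^n(x))=\log\gcd(a_n,b_n)$, while the naive height $h(f^n(x))$ has order $2^n$.
For each $k$ the scheme $f^{-k}(Y)$ is finite and reduced, and Vojta's conjecture for its blow up gives $h_{f^{-k}(Y)}\leq 4h+O(1)$ off a curve.
As long as $f^{n-k}(x)$ avoids that curve, we get
\[
\log\gcd(a_n,b_n)\leq 4h(f^{n-k}(x))+O(1)=2^{2-k}h(f^n(x))+O(1),
\]
and $k$ may be taken as large as we like.

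Two difficulties arise in general. The schemes $f^{-k}(Y)$ can become more and more singular, and $f$ need not multiply an ample height by a constant.
The purpose of this note is to deal with each of them by a short direct argument.

\subsection{Main theorems}

Two growth rates appear in the statements.

\begin{defn}\label{def:rates}
Let $x\in X(K)$, and let $Y\subsetneq X$ be a non-empty closed subscheme. Following \cite[\S 1.1]{ma}, put
\begin{align*}
\alpha_f(x)&=\lim_{n\to\infty}\max\{1,h_H(f^n(x))\}^{1/n},\\
e(Y)&=\lim_{n\to\infty}\sup\{e_{f^n}(p)\mid f^n(p)\in Y\}^{1/n},
\end{align*}
where $e_{f^n}(p)\geq1$ is the multiplicity of $f^n$ at $p$ (Definition \ref{def:mult}).
\end{defn}

Both limits exist, by \cite{ks} and \cite[Theorem 4.8]{ma-local}. We do not use this fact: the proofs are unchanged if the first is read as a lower limit and the second as an upper limit.

Our main aim is a proof of the following theorem of Matsuzawa.

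\begin{thm}[{\cite[Theorem 1.6]{ma}}]\label{thm:main}
Assume Vojta's conjecture (Conjecture \ref{conj:vojta}) for the smooth blow ups of $X$.
Suppose that $Y$ has codimension at least two and that $x\in X(K)$ satisfies $e(Y)<\alpha_f(x)$.
Then, for any choice of $h_Y$ and $h_H$ and any $\e>0$, the set
\[
\left\{f^n(x)\ \middle|\ \frac{h_Y(f^n(x))}{h_H(f^n(x))}\geq\e\right\}
\]
lies in a proper closed subset $Z_\e$ of $X$.
Consequently $h_Y(f^n(x))/h_H(f^n(x))\to0$ when the orbit of $x$ is generic.
\end{thm}

The only earlier proof we know is that of \cite{ma}.
It rewrites Vojta's conjecture in terms of the canonical threshold, and compares that with the log canonical threshold on a log resolution.
It then invokes two results from other papers.
One is a lower bound for the log canonical thresholds of the $f^{-k}(Y)$, from \cite[\S 7]{ma-local}.
The other is Sano's theorem \cite{sano} that $h_H(f^n(x))\asymp n^l\alpha_f(x)^n$ for some $l$, which rests on the canonical heights for Jordan blocks of Kawaguchi and Silverman \cite{ks}.

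None of these is used here. The two difficulties are handled as follows.
\begin{itemize}
\item We measure the singularities of a subscheme $W$ by one integer, the largest order of vanishing $m(W)$ of its ideal.
Differentiating a local equation $m(W)$ times turns Vojta's conjecture into the bound $h_W\leq 2m(W)h_{H-K_X}+O(1)$.
No normal crossing condition and no extension of $K$ is needed.
\item We do not determine how $h_H(f^n(x))$ grows. For a suitable $\beta<\alpha_f(x)$ we write, in $\Pic(X)\otimes\R$,
\[
H-K_X=(f^k)^*A_k+B,
\]
where $A_k=o(\beta^{-k})$ and $h_B(f^n(x))=O(\beta^n)$.
The main term is then the height of a small class at the point $f^n(x)$ itself, and is trivially small compared with $h_H(f^n(x))$.
\end{itemize}
Beyond basic local algebra and the formalism of heights, the inputs are resolution of singularities and the finite generation of $\Pic(X)$.

The number $e(Y)$ enters only through a bound for $m(f^{-k}(Y))$. A better bound gives a better theorem.

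\begin{thm}\label{thm:codim}
If $Y$ has codimension $c\geq2$, then Theorem \ref{thm:main} holds under the weaker hypothesis $e(Y)<\alpha_f(x)^c$.
\end{thm}

Equality cannot be allowed (Example \ref{ex:sharp}).
Under Vojta's conjecture, this answers \cite[Question 5.12]{ma} for generic orbits whose arithmetic degree equals the first dynamical degree, and so for all generic orbits on $\P^N$ (Corollary \ref{cor:question}).

\begin{rmk}[Sources]
We keep the overall strategy of \cite{ma}, namely to apply a Diophantine inequality to $f^{-k}(Y)$ for one large $k$.
It goes back to Silverman \cite{sil93}, and Huang \cite{huang} used it for greatest common divisors on $\P^1\times\P^1$.
The use of Vojta's conjecture on blow ups to bound $h_W$ is also Silverman's \cite{sil05}.

The inequality \eqref{eq:izumi} is a classical estimate of Izumi type, which Jonsson and Musta\c{t}\u{a} \cite[\S 5]{jm} trace to Tougeron \cite[p.~178]{tou}. We claim no novelty for it or for its proof.
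Lemmas \ref{lem:jac} and \ref{lem:order} are an elementary counterpart of the threshold bounds of \cite{ma-local,ma}, and the first inclusion in the proof of Lemma \ref{lem:order} is in \cite[\S 4]{ma-local}.
Decomposing divisor classes by the eigenvalues of $f^*$ is the starting point of \cite{ks,sano}. Our observation is that a single cut of the spectrum suffices.
In connection with Theorem \ref{thm:codim}, a square root of the multiplicity occurs for points of $\P^2$ in work of Huang and Xie on integral points \cite[Proposition 2.6]{hx}.
\end{rmk}

\begin{rmk}[Unconditional results]
Let $d_c(f)$ be the $c$-th dynamical degree. For generic orbits with $d_c(f)<\alpha_f(x)^c$, Matsuzawa \cite{ma-gcd} proved that the limit is zero without Vojta's conjecture. That hypothesis excludes the self-morphisms of $\P^N$.
The preprint \cite{absurf} treats Vojta's conjecture for blow ups of abelian surfaces, and reports that general proofs have been announced.
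We have not examined those proofs, and we keep the conjecture as a hypothesis, as in \cite{ma}.
\end{rmk}

The paper is arranged as follows.
Section \ref{sec:heights} lists the facts about heights that we use.
Section \ref{sec:vojta} bounds $h_W$ in terms of $m(W)$, and Section \ref{sec:e} bounds $m(f^{-k}(Y))$.
Theorem \ref{thm:main} is proved in Section \ref{sec:growth}.
Section \ref{sec:codim}, which is not needed for that proof, contains Theorem \ref{thm:codim} and its corollary.

\medskip
\noindent
{\bf Convention}
\begin{itemize}
\item Varieties, subschemes and morphisms are defined over $K$. As in \cite{ma}, \emph{nice} means smooth, projective and geometrically irreducible. We put $N=\dim X$.
\item Inverse images are scheme theoretic, and $\I_W$ is the ideal sheaf of $W$. The local ring at a point $p$ is $(\O_p,\m_p)$.
\item An orbit is \emph{generic} if no proper closed subset contains infinitely many of its points.
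\item The morphism $f$ is finite, because $f^*$ is injective, hence bijective, on numerical classes of $\Q$-divisors, so that no curve is contracted. A finite surjective morphism of nice varieties is flat \cite[Theorem 23.1]{mats}.
\end{itemize}

\section{Height functions}\label{sec:heights}

We use the following standard properties; see \cite[Theorem B.3.2]{hs} and \cite{sil87}.
Up to $O(1)$, the height $h_D$ of a divisor depends only on its linear equivalence class, is additive in $D$, and commutes with pull-back.
It is bounded below everywhere if $D$ is ample, and off the support of $D$ if $D$ is effective.
The height $h_W$ of a closed subscheme $W\subsetneq X$ is bounded below, and equals $+\infty$ on $W$.
If $W$ is a Cartier divisor, the two notions agree off $W$ up to $O(1)$.
For a surjective morphism $g\colon X'\longrightarrow X$ of nice varieties,
\[
h_W\circ g=h_{g^{-1}(W)}+O(1)\quad\text{off } g^{-1}(W).
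\]

By the theorems of Mordell--Weil and N\'eron--Severi, the group $\Pic(X)$ of divisor classes over $K$ is finitely generated.
Choose divisors $D_1,\dots,D_\rho$ giving a basis of $P=\Pic(X)\otimes\R$.
For $A=\sum a_iD_i\in P$, set $h_A=\sum a_ih_{D_i}$ and $\|A\|=\sum|a_i|$.
This extends the height of divisors up to $O(1)$, and $h_A\circ f=h_{f^*A}+O(1)$ for each $A$.
Since $lH\pm D_i$ is ample for large $l$, there is a constant $C_0$ such that
\begin{equation}\label{eq:norm}
|h_A|\leq C_0\|A\|\max\{1,h_H\}\qquad\text{for all } A\in P.
\end{equation}

\section{Vojta's conjecture}\label{sec:vojta}

\subsection{The conjecture}

We need only the case of \cite[Conjecture 3.4.3]{vojta}, or of \cite[Conjecture 3.5]{ma}, with no boundary divisor and with $\e=1$.

\begin{conj}[Vojta]\label{conj:vojta}
If $V$ is a nice variety and $L$ is a big divisor on $V$, then $h_{K_V}\leq h_L+O(1)$ on the $K$-points of some dense open subset of $V$.
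\end{conj}

\subsection{Orders of vanishing and the Jacobian}

\begin{defn}
For a closed subscheme $W\subsetneq X$ and a closed point $p\in X$, let $\ord_pW$ be the largest $\mu\geq0$ with $\I_{W,p}\subset\m_p^\mu$. Put
\[
m(W)=\max_p\ \ord_pW.
\]
\end{defn}

This is finite: in a projective embedding of $X$, the scheme $W$ lies in a hypersurface section, whose multiplicities are bounded by its degree.

For a birational morphism $\pi\colon X'\longrightarrow X$ of nice varieties, let $R_\pi$ be the divisor of zeros of the Jacobian determinant of $\pi$.
It is effective and linearly equivalent to $K_{X'}-\pi^*K_X$.

\begin{lem}\label{lem:jac}
If $W\subset X$ has codimension at least two and $\pi^{-1}(W)$ is a Cartier divisor, then
\[
\pi^{-1}(W)\leq 2m(W)R_\pi.
\]
\end{lem}

\begin{proof}
Let $E$ be a prime component of $\pi^{-1}(W)$, with coefficient $b$ in $\pi^{-1}(W)$ and $a$ in $R_\pi$.
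Since $\dim\pi(E)<\dim E$, the morphism $\pi$ is not \'etale at the generic point of $E$. Thus $a\geq1$, and it suffices to prove
\begin{equation}\label{eq:izumi}
b\leq(a+1)\,m(W).
\end{equation}

Pick a closed point $p\in\pi(E)$ and regular parameters $z_1,\dots,z_N$ at $p$.
The $dz_i$ form a basis of $\Omega_{\O_p/K}$. Let $\partial_i$ be the dual derivations of the function field; they preserve $\O_p$.
Let $\O_E\supset\O_p$ be the valuation ring of $E$, with uniformizer $t$.
The matrix expressing the $dz_i$ in a basis of $\Omega_{\O_E/K}$ has determinant of valuation $a$, so Cramer's rule gives $t^a\Omega_{\O_E/K}\subset\sum_i\O_E\,dz_i$.
If $u\in t^j\O_E$, then $du=\sum_i(\partial_iu)\,dz_i$ lies in $t^{j-1}\Omega_{\O_E/K}$. Hence
\begin{equation}\label{eq:drop}
\partial_i(t^j\O_E)\subset t^{j-(a+1)}\O_E\qquad(j\in\Z).
\end{equation}

Let $\mu=\ord_pW$ and take $g\in\I_{W,p}\setminus\m_p^{\mu+1}$.
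Write $g=\sum_{|J|=\mu}c_Jz^J$ with $c_J\in\O_p$, and choose $J$ such that $c_J$ is a unit.
By the Leibniz rule $\partial^Jg\equiv J!\,c_J \pmod{\m_p}$, so $\partial^Jg$ is a unit of $\O_p$, and therefore of $\O_E$.
On the other hand $g\in t^b\O_E$, so $\partial^Jg\in t^{b-\mu(a+1)}\O_E$ by \eqref{eq:drop}.
Thus $b\leq\mu(a+1)$, which gives \eqref{eq:izumi}.
\end{proof}

\subsection{Vojta's conjecture with orders of vanishing}

\begin{prop}\label{prop:vojta}
Assume Conjecture \ref{conj:vojta} for the smooth blow ups of $X$, and let $W\subset X$ have codimension at least two.
Then there is a proper closed subset $Z\subset X$, containing $W$, such that
\[
h_W\leq 2m(W)\,h_{H-K_X}+O(1)\quad\text{on }(X\setminus Z)(K).
\]
\end{prop}

\begin{proof}
Blow up $W$ and resolve the singularities of the result \cite{hir}.
This gives a blow up $\pi\colon X'\longrightarrow X$ with $X'$ nice and $\pi^{-1}(W)$ Cartier.
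Apply Lemma \ref{lem:jac}, and then Conjecture \ref{conj:vojta} with the big divisor $\pi^*H$.
On the $K$-points of a dense open subset $U\subset X'\setminus\pi^{-1}(W)$, we obtain
\begin{align*}
h_W\circ\pi&\leq 2m(W)\,(h_{K_{X'}}-h_{K_X}\circ\pi)+O(1)\\
&\leq 2m(W)\,h_{H-K_X}\circ\pi+O(1).
\end{align*}
Shrink $U$ so that $\pi|_U$ is an open immersion, and take $Z=X\setminus\pi(U)$.
\end{proof}

\section{The invariant $e(Y)$ and orders of vanishing}\label{sec:e}

\begin{defn}\label{def:mult}
The \emph{multiplicity} $e_F(p)$ of a finite flat morphism $F$ at a point $p$ is the length of the Artin local ring $\O_p/\m_{F(p)}\O_p$.
We write
\[
e_k(Y)=\sup\{e_{f^k}(p)\mid f^k(p)\in Y\},
\]
so that $e(Y)=\lim_k e_k(Y)^{1/k}\geq1$.
\end{defn}

\begin{lem}\label{lem:order}
For every $k\geq1$ we have $m(f^{-k}(Y))\leq(m(Y)+1)\,e_k(Y)$.
\end{lem}

\begin{proof}
Let $p\in f^{-k}(Y)$ be a closed point, and put $q=f^k(p)$, $e=e_{f^k}(p)$ and $r=m(Y)+1$.
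As $\O_p/\m_q\O_p$ has length $e$, we have $\m_p^e\subset\m_q\O_p$.
If $\ord_pf^{-k}(Y)\geq re$, then
\[
\I_{Y,q}\O_p\subset\m_p^{re}\subset\m_q^r\O_p.
\]
Since $\O_q\to\O_p$ is faithfully flat, this forces $\I_{Y,q}\subset\m_q^r$, contrary to the choice of $r$.
\end{proof}

\section{Growth of heights along orbits}\label{sec:growth}

\begin{thm}\label{thm:order}
Assume Conjecture \ref{conj:vojta} for the smooth blow ups of $X$.
Let $Y\subset X$ have codimension at least two, and let $x\in X(K)$.
If $m(f^{-k}(Y))=O(\beta^k)$ for some $\beta$ with $1<\beta<\alpha_f(x)$, then the conclusions of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
Write $x_n=f^n(x)$ and $m_k=m(f^{-k}(Y))$.
After increasing $\beta$ slightly, no eigenvalue of $f^*$ on $P=\Pic(X)\otimes\R$ has modulus $\beta$.
Then $P=P_+\oplus P_-$, where the summands are $f^*$-stable, and the eigenvalues have modulus greater than $\beta$ on $P_+$ and less than $\beta$ on $P_-$.
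On $P_+$ the map $f^*$ is invertible, and its inverse has spectral radius less than $1/\beta$.
So if $B$ is the component of $H-K_X$ in $P_-$, we can write, for every $k$,
\begin{equation}\label{eq:split}
H-K_X=(f^k)^*A_k+B\qquad\text{with}\quad\beta^k\|A_k\|\to0.
\end{equation}

The height $h_B$ grows slowly along the orbit.
Indeed, let $u_n$ be the vector of heights of $x_n$ with respect to a basis of $P_-$.
Then $u_{n+1}=Mu_n+O(1)$ for a matrix $M$ of spectral radius less than $\beta$.
Hence $\|u_n\|=O(\sum_{j\leq n}\beta^j)=O(\beta^n)$, and in particular
\begin{equation}\label{eq:slow}
h_B(x_n)=O(\beta^n).
\end{equation}

Let $\e>0$. Since $m_k\|A_k\|\to0$, we may fix $k$ with $2C_0m_k\|A_k\|\leq\e/2$. From now on the implied constants may depend on $k$.
The scheme $W=f^{-k}(Y)$ has codimension at least two because $f$ is finite. Let $Z$ be the closed set given by Proposition \ref{prop:vojta} for $W$.
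For $n\geq k$ with $x_{n-k}\notin Z$, we have
\begin{align*}
h_Y(x_n)&\leq 2m_k\,h_{H-K_X}(x_{n-k})+O(1)\\
&=2m_k\,h_{A_k}(x_n)+2m_k\,h_B(x_{n-k})+O(1)&&\text{by \eqref{eq:split}}\\
&\leq\frac{\e}{2}\max\{1,h_H(x_n)\}+O(\beta^n)&&\text{by \eqref{eq:norm} and \eqref{eq:slow}.}
\end{align*}
Since $1<\beta<\alpha_f(x)$, we have $h_H(x_n)/\beta^n\to\infty$.
So there is $n_0\geq k$ such that $h_Y(x_n)/h_H(x_n)<\e$ whenever $n\geq n_0$ and $x_{n-k}\notin Z$.
The proper closed subset
\[
Z_\e=f^k(Z)\cup\{x_0,\dots,x_{n_0-1}\}
\]
therefore has the required property.

Finally, the $x_n$ are distinct because $h_H(x_n)\to\infty$. If the orbit is generic, then for each $\e$ only finitely many $n$ satisfy $x_n\in Z_\e$.
As $h_Y$ is bounded below, the ratio tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\beta$ with $e(Y)<\beta<\alpha_f(x)$.
Then $\beta>1$, and $m(f^{-k}(Y))=O(\beta^k)$ by Lemma \ref{lem:order}. Apply Theorem \ref{thm:order}.
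\end{proof}

\section{An application to a question of Matsuzawa}\label{sec:codim}

Lemma \ref{lem:order} looks at one equation of $Y$ at a time. In codimension $c$ we can use $c$ equations at once.
We need the local B\'ezout inequality \cite[Theorem 14.9]{mats}: if $u_1,\dots,u_N$ is a system of parameters of a regular local ring $(\O,\m)$ and $u_i\in\m^{\nu_i}$, then $\O/(u_1,\dots,u_N)$ has length at least $\nu_1\cdots\nu_N$.

\begin{lem}\label{lem:codim}
If $Y$ has codimension $c$, there is a constant $C$ such that
\[
m(f^{-k}(Y))^c\leq C\,e_k(Y)\qquad\text{for all }k\geq1.
\]
\end{lem}

\begin{proof}
Take a very ample line bundle $\mathcal L$ such that $\I_Y\otimes\mathcal L$ is globally generated.
Choose successively sections $s_1,\dots,s_c$ of $\I_Y\otimes\mathcal L$ and $s_{c+1},\dots,s_{N+1}$ of $\mathcal L$, so that $s_i$ vanishes identically on no component of $\{s_1=\dots=s_{i-1}=0\}$.
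This is possible because $K$ is infinite and, for $i\leq c$, these components have codimension less than $c$ and so do not lie in $Y$.
The sections have no common zero. They define a morphism $\varphi\colon X\longrightarrow\P^N$, which is finite since $\mathcal L$ is ample, and hence flat.
By construction $Y$ is a subscheme of $\varphi^{-1}(\Lambda)$ for a linear subspace $\Lambda$ of codimension $c$.

Let $p\in f^{-k}(Y)$ be a closed point, and put $q=f^k(p)$ and $\mu=\ord_pf^{-k}(Y)$.
Choose regular parameters at $\varphi(q)$ of which the first $c$ define $\Lambda$.
Their pull-backs by $\varphi\circ f^k$ form a system of parameters of $\O_p$, and the first $c$ lie in $\I_{Y,q}\O_p\subset\m_p^\mu$. Therefore
\[
\mu^c\leq e_{\varphi\circ f^k}(p)=e_\varphi(q)\,e_{f^k}(p)\leq(\deg\varphi)\,e_k(Y).
\]
For the equality, tensor a composition series of $\O_q/\m_{\varphi(q)}\O_q$ with the flat $\O_q$-algebra $\O_p$.
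\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Choose $\beta$ with $e(Y)^{1/c}<\beta<\alpha_f(x)$.
Then $\beta>1$, and $m(f^{-k}(Y))=O(\beta^k)$ by Lemma \ref{lem:codim}. Apply Theorem \ref{thm:order}.
\end{proof}

In \cite[Question 5.12]{ma}, Matsuzawa asks whether the limit is zero for every Zariski dense orbit as soon as $e(Y)<d_c(f)$.
The Dynamical Mordell--Lang and Kawaguchi--Silverman conjectures predict that such an orbit is generic and has $\alpha_f(x)=d_1(f)$.
For orbits with these two properties we obtain the following answer.

\begin{cor}\label{cor:question}
Assume Conjecture \ref{conj:vojta} for the smooth blow ups of $X$.
Let $Y$ have codimension $c\geq2$ and satisfy $e(Y)<d_c(f)$.
If $x\in X(K)$ has generic orbit and $\alpha_f(x)=d_1(f)$, then
\[
\lim_{n\to\infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))}=0.
\]
\end{cor}

\begin{proof}
Dynamical degrees are log concave \cite{dang} and $d_0(f)=1$, so $d_c(f)\leq d_1(f)^c=\alpha_f(x)^c$. Now use Theorem \ref{thm:codim}.
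\end{proof}

On $\P^N$ the equality $\alpha_f(x)=d_1(f)$ holds for every infinite orbit.
We close with a variant of \cite[Example 5.4]{ma}, which shows that Theorem \ref{thm:codim} is sharp for every $c\geq2$.

\begin{ex}\label{ex:sharp}
Let $f$ be the self-morphism of $\P^c_{\Q}$ that squares each coordinate, and let $Y=\{(0:\dots:0:1)\}$.
Take $x=(2p_1:\dots:2p_c:1)$ with odd primes $p_1<\dots<p_c$.
Then $e_k(Y)=2^{ck}$ and $\alpha_f(x)=2$, so $e(Y)=\alpha_f(x)^c$.

Distinct monomials in $2p_1,\dots,2p_c$ are distinct positive integers.
When a non-zero polynomial in the affine coordinates is evaluated at $f^n(x)$, one term therefore dominates for large $n$. So the orbit is generic.
However, with the standard choices of heights,
\[
\frac{h_Y(f^n(x))}{h(f^n(x))}
=\frac{\log\gcd\bigl((2p_1)^{2^n},\dots,(2p_c)^{2^n}\bigr)}{2^n\log(2p_c)}
=\frac{\log2}{\log(2p_c)}
\]
for every $n$.
\end{ex}

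\begin{thebibliography}{99}

\bibitem{absurf}
\emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, preprint (2026), arXiv:2612.27652.

\bibitem{dang}
N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1268--1310.

\bibitem{hs}
M. Hindry and J. H. Silverman, \emph{Diophantine geometry: an introduction}, Graduate Texts in Math. 201, Springer, 2000.

\bibitem{hir}
H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{huang}
K. Huang, \emph{Generalized greatest common divisors for orbits under rational functions}, arXiv:1702.03881.

\bibitem{hx}
K. Huang and J. Xie, \emph{Integral points on the orbits for endomorphisms of projective spaces}, preprint (2026), arXiv:2612.23912.

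\bibitem{jm}
M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem{ks}
S. Kawaguchi and J. H. Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5009--5035.

\bibitem{mats}
H. Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Math. 8, Cambridge Univ. Press, 1986.

\bibitem{ma-local}
Y. Matsuzawa, \emph{Growth of local height functions along orbits of self-morphisms on projective varieties}, Int. Math. Res. Not. (2023), no. 4, 3533--3575.

\bibitem{ma}
Y. Matsuzawa, \emph{Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics}, arXiv:2012.04693.

\bibitem{ma-gcd}
Y. Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

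\bibitem{sano}
K. Sano, \emph{Growth rate of ample heights and the dynamical Mordell--Lang conjecture}, arXiv:1801.02831.

\bibitem{sil87}
J. H. Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. \textbf{279} (1987), 193--216.

\bibitem{sil93}
J. H. Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. \textbf{71} (1993), 793--829.

\bibitem{sil05}
J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem{tou}
J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Ergebnisse der Math. 71, Springer, 1972.

\bibitem{vojta}
P. Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.

\end{thebibliography}

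\end{document}
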